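\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\title{Ergodicity of spatial branching processes\\ with immigration and convex competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

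\begin{abstract}
We consider countably many continuous-state branching populations with immigration and convex competition, linked by migration. We prove that any nonzero immigration makes the system exponentially ergodic, provided only that its means stay bounded. The rate is explicit. For continuous immigration it is the immigration rate divided by the equilibrium mean, whatever the number of sites and the strength of the migration. No subcriticality, weak interaction or nondegeneracy of the noise is needed, and the branching may have infinite mean. For systems on $\Z^d$ without immigration we prove that, except at one critical parameter, the upper invariant measure attracts every nonzero translation invariant initial state of finite mean. This was known for logistic Feller diffusions through their self-duality. Our proofs use the concavity of the semigroup and need no dual process.
\end{abstract}

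\section{Introduction}

A \textit{continuous-state branching process} (CB-process) describes the size of a large population whose members reproduce independently. We refer to Li \cite{Li22} for the theory and its history. The law of the process is fixed by a \textit{branching mechanism}
\begin{equation}\label{eq:Psi}
\Psi(v)=bv+cv^2+\int_0^\infty\big(\ee^{-vz}-1+vz\one_{\{z\le1\}}\big)\mu(\dd z),\qquad v\ge0,
\end{equation}
with $b\in\R$, $c\ge0$ and $\int_0^\infty(1\wedge z^2)\mu(\dd z)<\infty$. Arrivals from outside are described by an \textit{immigration mechanism}
\begin{equation}\label{eq:Phi}
\Phi(v)=\beta v+\int_0^\infty(1-\ee^{-vz})\nu(\dd z),\qquad v\ge0,
\end{equation}
with $\beta\ge0$ and $\int_0^\infty(1\wedge z)\nu(\dd z)<\infty$. Following Lambert \cite{Lam05} and Pardoux \cite{Par16}, one accounts for limited resources by a drift $-g(x)$, where the \textit{competition mechanism} $g$ is nondecreasing and $g(0)=0$. The resulting model is called a CBIC-process.

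Li, Li, Wang and Zhou \cite{LLWZ} asked when the three mechanisms come to a balance exponentially fast. For a single population they proved exponential ergodicity in a weighted total variation distance, assuming a Lyapunov inequality and two conditions on the noise. Their theorem allows supercritical branching. They also raised the problem of finding a good rate: for $\Psi(v)=v^\alpha$, $\Phi(v)=v$ and $g(x)=x^2$ their method gives $2\ee^{-96}/25$. Related results for one population or for a Lotka--Volterra pair are in \cite{CLW26,FJKR23,LiW20,LZZ26}.

We study the same question for a population spread over many sites. Harris-type arguments give rates that deteriorate with the number of sites, and they do not apply to infinitely many. The available results in this setting are mainly of two kinds. The first kind assumes a contraction. Friesen \cite{Fri23} and Li \cite{Li21} treat subcritical measure-valued branching processes with immigration. Bezborodov et al.\ \cite{BDFK23} construct general infinite systems with competition and prove their ergodicity in a subcritical regime. Chen et al.\ \cite{CJZ26} obtain estimates that are uniform in time and in the number of sites for a sufficiently weak mean-field interaction.

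The second kind relies on duality. Interacting Feller diffusions with logistic competition can survive without immigration, as shown by Etheridge \cite{Eth04}. Hutzenthaler and Wakolbinger \cite{HW07} proved that they converge to the upper invariant measure from every nonzero translation invariant state. These authors construct that measure for general concave drifts, but their convergence theorem rests on a self-duality of the logistic model. The theorems of Horridge and Tribe \cite{HT04} and Athreya and Swart \cite{AS05} also use duality. Without it, Birkner and Depperschmidt \cite{BD07} proved convergence for a related discrete model in a restricted range of parameters.

We show that convexity of $g$ can replace both contraction and duality. \emph{Throughout the paper, $g:[0,\infty)\to[0,\infty)$ is convex and nondecreasing, with $g(0)=0$.}

\subsection{Main results}

Let $S$ be a finite or countable set of sites. Let $A=(a_{ij})_{i,j\in S}$ be a nonnegative matrix with $\|A\|:=\sup_i\sum_ja_{ij}<\infty$. We work on a filtered probability space $(\Omega,\cF,\cF_t,\Pp)$ with the usual hypotheses. For each $i\in S$ take an $(\cF_t)$-Gaussian white noise $B_i(\dd s,\dd u)$ with intensity $2c\,\dd s\dd u$, and $(\cF_t)$-Poisson random measures $M_i(\dd s,\dd z,\dd u)$ and $N_i(\dd s,\dd z)$ with intensities $\dd s\mu(\dd z)\dd u$ and $\dd s\nu(\dd z)$. All these noises are independent. With a tilde denoting compensation, put
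\begin{align*}
L_i(\dd s,\dd u)&=B_i(\dd s,\dd u)-b\,\dd s\dd u+\int_{(0,1]}z\tilde M_i(\dd s,\dd z,\dd u)+\int_{(1,\infty)}zM_i(\dd s,\dd z,\dd u),\\
\eta_i(t)&=\beta t+\int_0^t\!\int_0^\infty zN_i(\dd s,\dd z).
\end{align*}
We consider the system
\begin{equation}\label{eq:sde}
x_i(t)=x_i(0)+\int_0^t\!\int_0^{x_i(s-)}L_i(\dd s,\dd u)+\int_0^t\big[(Ax(s))_i-g(x_i(s))\big]\dd s+\eta_i(t),\qquad i\in S.
\end{equation}
A \textit{solution} is an adapted $\R_+^S$-valued process with c\`adl\`ag coordinates for which the integrals converge and \eqref{eq:sde} holds. Emigration is included in $b$. A bounded site-dependent emigration rate is obtained by increasing $b$ and compensating on the diagonal of $A$. For one site and $A=0$ this is the equation of \cite{LLWZ}.

Fix finite sets $S_n\uparrow S$. For $n\ge2$, the $n$-th \textit{truncation} $x^n(t)$ is obtained by keeping the sites outside $S_n$ empty and replacing each jump size $z$ by $z\wedge n$. In Section~2 we show that $x^n(t)$ increases to a limit $x(t)\in[0,\infty]^S$. We call this limit the \textit{spatial CBIC-process}, and write $\gamma P_t$ for the law of $x(t)$ when $x(0)$ has law $\gamma$. If its means are locally bounded, it is a Markov process and the smallest solution of \eqref{eq:sde}. If also the large jumps have finite means, it is the only solution with locally bounded means.

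For a law $\gamma$ let $m(\gamma)=\sup_i\int x_i\,\gamma(\dd x)$, and let $\cP$ be the set of laws on $\R_+^S$ with $m(\gamma)<\infty$. On $\cP$ we use the Wasserstein distance
\[
W(\gamma,\gamma')=\inf\Big\{\sup_{i\in S}\E|X_i-X_i'|:\ X\sim\gamma,\ X'\sim\gamma'\Big\}.
\]
The empty configuration is denoted by $0$.

\begin{condition}\label{cd:imm}
The immigration mechanism $\Phi$ is not identically zero.
\end{condition}

\begin{condition}\label{cd:mean}
$m_*:=\sup_{t\ge0}m(\delta_0P_t)<\infty$.
\end{condition}

\begin{theorem}\label{th:main}
Assume Conditions~\ref{cd:imm} and~\ref{cd:mean}, and set
\begin{equation}\label{eq:rate}
\lambda_*=\frac{\beta}{m_*}+\int_0^\infty\Big(1\wedge\frac z{m_*}\Big)\nu(\dd z)>0.
\end{equation}
Then the spatial CBIC-process solves \eqref{eq:sde} for every initial law in $\cP$. It has a unique stationary distribution $\pi$ in $\cP$, and $m(\pi)=m_*$. For $t\ge0$ and $\gamma\in\cP$,
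\begin{align}
W(\delta_0P_t,\pi)&\le m_*\ee^{-\lambda_*t},\label{eq:main0}\\
W(\gamma P_t,\pi)&\le C_*\big(1+m(\gamma)\big)m_*\ee^{-\lambda_*t},\label{eq:main1}
\end{align}
where $C_*$ depends only on $\Psi$, $\Phi$ and $g$.
\end{theorem}

By monotonicity, Condition~\ref{cd:mean} is necessary for the existence of a stationary distribution in $\cP$. So, in the presence of immigration, \emph{an equilibrium with bounded means is unique and exponentially attracting as soon as it exists}. The network enters the estimates only through $m_*$. When $\nu=0$, the relaxation time $1/\lambda_*=m_*/\beta$ is the stock divided by the inflow, as in Little's formula from queueing theory. Any upper bound for $m_*$ gives a lower bound for $\lambda_*$, and such bounds are easy to find.

\begin{proposition}\label{pr:mean}
Assume Condition~\ref{cd:imm}.

{\rm(i)} Suppose that $\int_1^\infty z(\mu+\nu)(\dd z)<\infty$ and $\lim_{x\to\infty}g(x)/x>\|A\|-\Psi'(0)$. Then $m_*\le m_0$, where $m_0$ is the positive root of
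\begin{equation}\label{eq:m0}
g(m_0)+\big(\Psi'(0)-\|A\|\big)m_0=\Phi'(0).
\end{equation}
If moreover $\int^\infty\dd x/g(x)<\infty$, then $\sup_{x\in\R_+^S}W(\delta_xP_t,\pi)\le C\ee^{-\lambda_*t}$ for some $C$ and all $t\ge1$.

{\rm(ii)} Suppose that $\int_1^\infty z^\theta(\mu+\nu)(\dd z)<\infty$ and $g(x)/x^{2-\theta}\to\infty$ for some $0<\theta<1$. Then $m_*$ is bounded by a finite constant that depends only on $\Psi$, $\Phi$, $g$ and $\|A\|$.
\end{proposition}

For infinite $S$ one cannot expect convergence in total variation. Indeed, for $A=0$ the laws $\delta_0P_t$ and $\pi$ are infinite products, and in general they are mutually singular. For finite $S$, Theorem~\ref{th:main} bounds the mixing time by $\lambda_*^{-1}\log|S|+O(1)$.

\begin{corollary}\label{co:tv}
Assume Conditions~\ref{cd:imm} and~\ref{cd:mean}. Suppose that $S$ is finite and that Grey's condition holds: $\Psi$ is eventually positive and $\int^\infty\dd v/\Psi(v)<\infty$. Then, for $t\ge1$ and $\gamma\in\cP$,
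\[
\sup_{\Gamma}|\gamma P_t(\Gamma)-\pi(\Gamma)|\le\bar v\,C_*\,|S|\big(1+m(\gamma)\big)m_*\ee^{-\lambda_*(t-1)},
\]
where $\Gamma$ ranges over Borel sets and $\bar v<\infty$ depends only on $\Psi$ and $\max_j\sum_ia_{ij}$.
\end{corollary}

\subsection{Lattice systems without immigration}

When $\Phi=0$ the empty configuration is a trap. The question is then whether the population has a single way of persisting.

\begin{condition}\label{cd:lattice}
We have $\Phi=0$, $\int_1^\infty z\mu(\dd z)<\infty$ and $g(x)/x\to\infty$. Moreover $S=\Z^d$ and $a_{ij}=\kappa q(j-i)$ with $\kappa\ge0$. Here $q$ is a probability on $\Z^d$ whose support generates $\Z^d$ as a semigroup, and $\sum_\xi q(\xi)\ee^{\theta|\xi|}<\infty$ for some $\theta>0$.
\end{condition}

We fix $\Psi$, $g$ and $q$, and vary $\kappa$, which plays the role of the infection rate of a contact process. Adding the immigration $\Phi(v)=\beta v$ gives a unique equilibrium $\pi_{\kappa,\beta}\in\cP$ by the results above. As $\beta\downarrow0$ it decreases to a stationary law $\pi_\kappa$ of the system without immigration; see Lemma~\ref{le:upper}. This is the \textit{upper invariant measure}. It increases with $\kappa$, and we put
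\[
\kappa_c=\inf\{\kappa\ge0:\pi_\kappa\ne\delta_0\}.
\]

\begin{theorem}\label{th:lattice}
Assume Condition~\ref{cd:lattice}. Then $\kappa_c<\infty$. For every $\kappa\ne\kappa_c$ and every translation invariant $\gamma\in\cP$,
\[
\gamma P_t\longrightarrow\gamma(\{0\})\,\delta_0+\big(1-\gamma(\{0\})\big)\pi_\kappa\qquad(t\to\infty)
\]
in the distance $W$. In particular, for every $\kappa>\kappa_c$ the translation invariant stationary laws in $\cP$ are exactly the mixtures of the two distinct laws $\delta_0$ and $\pi_\kappa$.
\end{theorem}

The theorem covers the whole supercritical phase, all branching mechanisms of finite mean and all superlinear convex competition. It includes interacting Feller diffusions with any locally Lipschitz concave drift $h$ such that $h(0)=0$ and $h(x)/x\to-\infty$: take $g(x)=h'(0)x-h(x)$ and adjust $b$. The closest earlier result is \cite[Theorem~5]{HW07}, which treats $\mu=0$ and quadratic $g$. In that case self-duality also handles the critical parameter and general migration kernels, which our theorem does not.

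\subsection{Examples}

\begin{example}[The rate is attained]
Let $g=0$, $A=0$, $\nu=0$, $\beta>0$ and $\Psi'(0)>0$. Then $m_*=\beta/\Psi'(0)$ and $\lambda_*=\Psi'(0)$. Starting from $0$, the mean at time $t$ is $m_*(1-\ee^{-\lambda_*t})$. Hence \eqref{eq:main0} is an equality for all $t$.
\end{example}

\begin{example}[Balanced migration]
Let all row sums of $A$ equal $D$ and let $\Psi(v)=Dv+\Psi_0(v)$, so that the migration term is $\sum_ja_{ij}(x_j-x_i)$. Then \eqref{eq:m0} does not involve $A$. For $\Phi(v)=\beta v$, $g(x)=\sigma x^2$ and a growth rate $r=-\Psi_0'(0)\in\R$, we get
\[
\lambda_*\ge\tfrac12\big(\sqrt{r^2+4\sigma\beta}-r\big)
\]
on every such network and at every migration speed. For $\Psi_0(v)=v^\alpha$ with $1<\alpha\le2$ and $\beta=\sigma=1$, this reads $\lambda_*\ge1$. On finite networks the same rate holds in total variation. The rate $2\ee^{-96}/25$ of \cite[Example~5.1]{LLWZ} concerns this model on one site, in a weighted total variation distance.
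\end{example}

\begin{example}[Infinite mean]
Let $\mu(\dd z)$ be a multiple of $z^{-1-\alpha}\dd z$ with $0<\alpha\le1$. Let $\Phi(v)=\beta v$ with $\beta>0$ and $g(x)=x^r$ with $r>2-\alpha$. Proposition~\ref{pr:mean}(ii) applies with $\theta$ slightly below $\alpha$, so the process is exponentially ergodic on every network. The exponent $2-\alpha$ is the threshold found for one site in \cite[Corollary~1.5]{LLWZ}.
\end{example}

\begin{example}[The hypotheses cannot simply be removed]
Take one site, $A=0$, $\Psi(v)=-v$ and $\Phi(v)=v$. For a nonconvex nondecreasing $g$ the drift $1+x-g(x)$ can have several zeros, and then the conclusion of Theorem~\ref{th:main} fails. Under Condition~\ref{cd:lattice}, take $\Psi(v)=v$ and $g(x)=((x-1)^+)^2$. Then $\kappa_c=1$, and for $\kappa=1$ every constant configuration with value in $[0,1]$ is stationary. So Theorem~\ref{th:lattice} can fail at $\kappa_c$.
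\end{example}

\subsection{The approach of concavity}

The semigroup preserves the increasing functions whose increments decrease in every nonnegative direction. For interacting diffusions, properties of this kind were used as comparison tools by Cox et al.\ \cite{CFG96}, Hutzenthaler and Wakolbinger \cite{HW07} and Hutzenthaler \cite{Hut12}. We prove the property for general branching mechanisms by cutting a strip out of the driving noise. That concavity can force uniqueness of a positive equilibrium is a classical idea for deterministic monotone systems; see Krasnosel'skii \cite{Kra64}.

Let $u(t)$ be the mean at a given site when the process starts empty. Because of concavity, added mass has its largest effect when it is added to the empty state. So the first instant of immigration already produces a fixed fraction of the effect of the whole equilibrium population. This gives the inequality $u'(t)\ge\lambda_*[u(\infty)-u(t)]$, from which Theorem~\ref{th:main} follows.

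Without immigration we let a small increase of $\kappa$ act as the source. Its effect dominates that of adding to the configuration a translate of itself. By concavity, adding $N$ successive translates has at most $N$ times the effect of adding one. At time $s$, a number of translates of order $1+s$ fills almost all sites. The gains are therefore of order $1/(1+s)$, and their integral diverges. The use of a differential inequality in a parameter is borrowed from percolation theory; see Aizenman and Barsky \cite{AB87}.

Section~2 constructs the process, and Section~3 gives the coupling and the concavity. Section~4 contains two differential inequalities. Sections~5 and~6 prove the results with and without immigration.

\section{Stochastic equations of spatial CBIC-processes}

We call \eqref{eq:sde} a \textit{finite system} if $S$ is finite and $\mu,\nu$ have bounded supports. Each truncation is a finite system on $S_n$. A \textit{subsolution} satisfies \eqref{eq:sde} with a nondecreasing adapted c\`adl\`ag process, starting from zero, subtracted from each right-hand side. For a \textit{supersolution} such a process is added. Both are required to be nonnegative. We write $e_i$ for the unit vectors and $\one$ for the configuration with all coordinates equal to one.

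\begin{lemma}\label{le:comp}
For a finite system there is a constant $K$ such that every subsolution $x$ and supersolution $y$ with the same noises satisfy
\[
\sum_i\E\big(x_i(t)-y_i(t)\big)^+\le\ee^{Kt}\sum_i\E\big(x_i(0)-y_i(0)\big)^+.
\]
In particular, $x(0)\le y(0)$ implies $x\le y$. The same holds up to any stopping time.
\end{lemma}

\begin{proof}
We follow the Yamada--Watanabe method, as in \cite{DaL12}. Take convex $C^2$ functions $\phi_k$ that vanish on $(-\infty,0]$, with $\phi_k(r)\uparrow r^+$, $0\le\phi_k'\le1$ and $r\phi_k''(r)\le2/k$. Apply It\^o's formula to $\phi_k(d_i)$, where $d_i=x_i-y_i$.

The extra monotone processes can only decrease $\phi_k(d_i)$. When $d_i\le0$, the branching jumps of $d_i$ are negative and contribute nothing. When $d_i>0$, the second order terms are
\[
d_i\Big[c\phi_k''(d_i)+\int\big(\phi_k(d_i+z)-\phi_k(d_i)-z\phi_k'(d_i)\big)\mu(\dd z)\Big]\le\frac1k\Big[2c+\int z^2\mu(\dd z)\Big].
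\]
Since $g$ is nondecreasing, the first order terms are at most $|\Psi'(0)|d_i^++\sum_ja_{ij}d_j^+$. Stop when $\sum_id_i^+$ exceeds a level $l$, take expectations and let $k\to\infty$. Gronwall's lemma, followed by Fatou's lemma as $l\to\infty$, gives the claim.
\end{proof}

\begin{proposition}\label{pr:finite}
A finite system has a pathwise unique strong solution, which is a Markov process. If $F$ is Lipschitz, then $P_tF(x)$ is Lipschitz in $x$ and continuous in $t$.
\end{proposition}

\begin{proof}
The argument is the standard one; compare \cite[Section~2]{DaL12}. The operator
\begin{align*}
\cA f(x)=\sum_i\Big\{&cx_i\partial_i^2f(x)+\big[\beta-bx_i+(Ax)_i-g(x_i)\big]\partial_if(x)+\int\big[f(x+ze_i)-f(x)\big]\nu(\dd z)\\
&+x_i\int\big[f(x+ze_i)-f(x)-z\partial_if(x)\one_{\{z\le1\}}\big]\mu(\dd z)\Big\}
\end{align*}
maps $C_c^2(\R_+^S)$ into $C_c(\R_+^S)$. It satisfies the positive maximum principle, because the $i$-th drift is nonnegative where $x_i=0$. So its martingale problem has a solution up to explosion \cite[Theorem~4.5.4]{EK86}. There is no explosion, since $\cA f\le Cf$ for $f(x)=1+\sum_ix_i$. By martingale representation \cite{EM90,IW89} this gives a weak solution of \eqref{eq:sde}. Lemma~\ref{le:comp} gives pathwise uniqueness, and hence strong existence \cite{Kur14} and the Markov property. It also gives the Lipschitz property.

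The solution lies below that of the linear system with $g=0$. Therefore $\E\sup_{s\le t}x_i(s)^2<\infty$ for a deterministic initial value. As there are no jumps at fixed times, $P_tF(x)$ is continuous in $t$.
\end{proof}

On $S_n$ the process $x^{n+1}$ is a supersolution of the $n$-th truncated system. Hence $x^n\le x^{n+1}$, and the limit $x$ exists. In the same way, the truncations and their limit increase pathwise with the initial value, with $A$, with $\beta$ and with the set of sites. In particular, the limit does not depend on the choice of the sets $S_n$.

\begin{proposition}\label{pr:min}
{\rm(i)} If $t\mapsto m(\gamma P_t)$ is locally bounded, the spatial CBIC-process with initial law $\gamma$ is the smallest solution of \eqref{eq:sde}, and it is a Markov process.

{\rm(ii)} Suppose that $\int_1^\infty z(\mu+\nu)(\dd z)<\infty$, and put $K=|\Psi'(0)|+\|A\|$. Then
\begin{equation}\label{eq:growth}
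m(\gamma P_t)\le\ee^{Kt}\big(m(\gamma)+\Phi'(0)t\big).
\end{equation}
Let $\gamma\in\cP$ and $\beta'\ge0$. Let $y$ be a solution with locally bounded means, with $y(0)\ge x(0)$ and with $\beta+\beta'$ in place of $\beta$. Then $y\ge x$ and
\begin{equation}\label{eq:stab}
\sup_i\E[y_i(t)-x_i(t)]\le\ee^{Kt}\Big(\sup_i\E[y_i(0)-x_i(0)]+\beta't\Big).
\end{equation}
In particular, there is only one solution with locally bounded means for a given initial value.
\end{proposition}

\begin{proof}
(i) We have $\E\int_0^t[x_i(s)-x_i^n(s)]\dd s\to0$. So the Gaussian and compensated integrals in the equation for $x_i^n$ converge uniformly on $[0,t]$ in probability. The linear drift terms and the immigration terms converge uniformly almost surely. So do the large branching jumps, of which there are finitely many because $\int_0^tx_i(s)\dd s<\infty$. Since $x_i^n\ge0$, the increasing sequence $\int_0^tg(x_i^n(s))\dd s$ is then bounded, and the competition term also converges uniformly. Thus $x$ is a solution.

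Every solution is a supersolution of every truncated system, so it dominates $x$. Let $\hat x$ be the process started from $x(s)$ with the shifted noises. Then $x(s+\cdot)\ge\hat x$ by minimality, while $x^n(s+\cdot)\le\hat x^n$ by Lemma~\ref{le:comp}. Hence $x(s+\cdot)=\hat x$, which gives the Markov property.

(ii) For \eqref{eq:growth}, take expectations in the truncated equations, drop the competition term and apply Gronwall's lemma. The inequality $y\ge x$ follows as in (i). For \eqref{eq:stab}, take expectations in the equation for $y_i-x_i$, drop the term $-[g(y_i)-g(x_i)]\le0$ and apply Gronwall's lemma again.
\end{proof}

\section{The coupling and the concavity of the semigroup}

For finite $S$, let $\cC$ be the set of nonnegative, nondecreasing Lipschitz functions $F$ on $\R_+^S$ such that
\begin{equation}\label{eq:dc}
F(x+y+z)-F(x+y)\le F(x+z)-F(x),\qquad x,y,z\in\R_+^S.
\end{equation}
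Such a function is concave along every nonnegative direction. With $\partial_j$ denoting the right derivative, it satisfies
\begin{equation}\label{eq:subadd}
F(x+z)-F(x)\le\sum_j\big[F(x+z_je_j)-F(x)\big]\le\sum_jz_j\partial_jF(x).
\end{equation}

\begin{theorem}\label{th:concave}
For a finite system, $P_t\cC\subset\cC$ for all $t\ge0$.
\end{theorem}

\begin{proof}
Only \eqref{eq:dc} needs to be checked for $P_tF$. Let $X\le X'\le X''$ be the solutions started from $x$, $x+y$ and $x+y+z$ with the same noises. At each site we remove the part of the noise between $X$ and $X'$, and close the gap. That is, define the predictable map
\[
T_{i,s}(u)=\begin{cases}u,&0<u\le X_i(s-),\\ u-X_i'(s-)+X_i(s-),&u>X_i'(s-).\end{cases}
\]
It is a bijection from its domain onto $(0,\infty)$ and preserves Lebesgue measure. Restrict $B_i$ and $M_i$ to this domain, and let $\hat B_i$ and $\hat M_i$ be their images under $T_{i,s}$.

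The $\hat B_i$ are mutually orthogonal continuous martingale measures with intensity $2c\,\dd s\dd u$. Each $\hat M_i$ has compensator $\dd s\mu(\dd z)\dd u$, and no two of the measures $\hat M_i$, $N_j$ jump at the same time. By the martingale characterization of Gaussian and Poisson noises \cite[Section~II.6]{IW89}, the family $(\hat B_i,\hat M_i,N_i)_{i\in S}$ consists of $(\cF_t)$-noises with the original joint law. Let $\hat L_i$ be the corresponding L\'evy noises, and let $\hat X$ be the solution they drive from $x+z$.

Put $Y=X+X''-X'$, so that $Y(0)=x+z$. By construction,
\[
\int_0^t\!\int_0^{Y_i(s-)}\hat L_i(\dd s,\dd u)=\int_0^t\!\int_0^{X_i(s-)}L_i(\dd s,\dd u)+\int_0^t\!\int_{X_i'(s-)}^{X_i''(s-)}L_i(\dd s,\dd u).
\]
The migration term is linear, and convexity gives $g(X_i)+g(X_i'')-g(X_i')\ge g(Y_i)$. So $Y$ is a subsolution for the new noises, and $Y\le\hat X$ by Lemma~\ref{le:comp}. For $F\in\cC$ it follows that
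\[
F(X''(t))-F(X'(t))\le F(Y(t))-F(X(t))\le F(\hat X(t))-F(X(t)).
\]
Taking expectations proves the theorem.
\end{proof}

The next lemma compares a random configuration with a constant one, whatever the dependence between its coordinates. The weights in the proof are the greedy weights from the theory of submodular functions; see Lov\'asz \cite{Lov83}.

\begin{lemma}\label{le:sandwich}
For $F\in\cC$, $r>0$ and any random configuration $X$,
\begin{equation}\label{eq:sandwich}
\inf_j\E\Big[1\wedge\frac{X_j}r\Big]\,F(r\one)\le\E F(X)\le\Big(1+\frac1r\sup_j\E X_j\Big)F(r\one).
\end{equation}
\end{lemma}

\begin{proof}
Order the sites, and let $\one_{\le j}$ and $\one_{<j}$ be the indicators of the corresponding initial segments. Put $w_j=F(r\one_{\le j})-F(r\one_{<j})\ge0$, so that $F(0)+\sum_jw_j=F(r\one)$. It is enough to show that
\[
\sum_jw_j\Big(1\wedge\frac{x_j}r\Big)\le F(x)-F(0)\le\sum_jw_j\Big(1\vee\frac{x_j}r\Big).
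\]
For the lower bound, build $x\wedge r\one$ one coordinate at a time. By \eqref{eq:dc}, the $j$-th increment is at least $F(r\one_{<j}+(x_j\wedge r)e_j)-F(r\one_{<j})$. By concavity this is at least $w_j(x_j\wedge r)/r$.

For the upper bound, \eqref{eq:subadd} and \eqref{eq:dc} give
\[
F(x\vee r\one)-F(r\one)\le\sum_j\big[F(r\one_{\le j}+(x_j-r)^+e_j)-F(r\one_{\le j})\big].
\]
By concavity the $j$-th term is at most $w_j(x_j-r)^+/r$.
\end{proof}

Now let $S$ be countable, and let $F(x)=x_i$ or $F(x)=1\wedge x_i$. Then $P_tF$ is the increasing limit of the functions $P_t^nF\in\cC$ given by the truncations. So $P_tF$ is nondecreasing and satisfies \eqref{eq:sandwich}. Wherever it is finite, it also satisfies \eqref{eq:dc} and is concave along nonnegative directions.

\section{Estimates for the generator}

The functions $P_tF$ need not be smooth. The two lemmas of this section give the one-sided estimates that we use in place of the Kolmogorov equations. For $r>0$ let
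\[
\lambda(r)=\frac\beta r+\int_0^\infty\Big(1\wedge\frac zr\Big)\nu(\dd z).
\]

\begin{lemma}\label{le:zero}
For a finite system, $G\in\cC$ and $r>0$,
\[
\liminf_{h\downarrow0}\frac{P_hG(0)-G(0)}h\ge\lambda(r)\sum_j\big[G(re_j)-G(0)\big].
\]
\end{lemma}

\begin{proof}
Let $U$ have a smooth density with compact support in $(0,1)^S$, and put
\[
H_\varepsilon(x)=\E\big[G(x+\varepsilon U)-G(\varepsilon U)\big].
\]
This function is smooth, belongs to $\cC$ and vanishes at $0$. By \eqref{eq:dc}, $H_\varepsilon\le G-G(0)$. Take $\chi\in C_c^2$ with $0\le\chi\le1$ and $\chi=1$ on a ball about $0$ that contains all immigration jumps. Dynkin's formula for $\chi H_\varepsilon$ shows that the lower limit in the lemma is at least
\[
\cA(\chi H_\varepsilon)(0)=\sum_j\Big[\beta\partial_jH_\varepsilon(0)+\int H_\varepsilon(ze_j)\nu(\dd z)\Big].
\]
The function $z\mapsto H_\varepsilon(ze_j)$ is concave and nondecreasing, so it is at least $(1\wedge z/r)H_\varepsilon(re_j)$. Hence $\cA(\chi H_\varepsilon)(0)\ge\lambda(r)\sum_jH_\varepsilon(re_j)$. Let $\varepsilon\downarrow0$.
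\end{proof}

\begin{lemma}\label{le:duhamel}
Consider a finite system with $A=A'+\varepsilon Q$, where $A'$ and $Q$ are nonnegative matrices and $\varepsilon>0$. Let $F\in\cC$ and $G_t=P_tF$. Let $X$ be the solution started from $x$ with $A'$ in place of $A$. Then
\begin{equation}\label{eq:duhamel}
G_t(x)-\E F(X(t))\ge\varepsilon\int_0^t\E\big[G_{t-s}\big(X(s)+QX(s)\big)-G_{t-s}(X(s))\big]\dd s.
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi(s)=\E G_{t-s}(X(s))$, so that the left side is $\varphi(0)-\varphi(t)$. Fix $s<t$. For $y\in\R_+^S$, let $Y\ge Y'$ be the solutions from $y$ with matrices $A$ and $A'$ and the same noises. By the Markov property, $\varphi(s)-\varphi(s+h)=\E\Delta_h(X(s))$, where
\[
\Delta_h(y)=\E\big[G_{t-s-h}(Y(h))-G_{t-s-h}(Y'(h))\big]\ge0.
\]
Thus $\varphi$ is nonincreasing and $\varphi(0)-\varphi(t)\ge-\int_0^t\varphi'(s)\dd s$. By Fatou's lemma and \eqref{eq:subadd}, it suffices to prove that
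\begin{equation}\label{eq:local}
\liminf_{h\downarrow0}h^{-1}\Delta_h(y)\ge\varepsilon\sum_j(Qy)_j\,\partial_jG_{t-s}(y).
\end{equation}

Fix $\delta>0$, put $\bar y=y+\delta\one$, and let $\sigma$ be the first time at which $Y\le\bar y$ fails. Then $\Pp(\sigma\le h)\to0$ as $h\downarrow0$. Let $Z=Y-Y'$. The coordinate $Z_j$ has drift
\[
\varepsilon(QY')_j+(AZ)_j-\Psi'(0)Z_j-\big[g(Y_j)-g(Y_j')\big],
\]
and the bracket of its martingale part is a constant times $\int Z_j\,\dd s$. The function $g$ is locally Lipschitz. So before $\sigma$ the drift is bounded and equals $\varepsilon(QY')_j+O(\sum_iZ_i)$. We obtain in turn
\[
\E Z_j(h\wedge\sigma)=O(h),\qquad\E Z_j(h\wedge\sigma)^2=O(h^2),\qquad\E Z_j(h\wedge\sigma)=\varepsilon h(Qy)_j+o(h).
\]
By the Cauchy--Schwarz inequality, $\E[Z_j(h);\sigma>h]=\varepsilon h(Qy)_j+o(h)$.

On $\{\sigma>h\}$, pass from $Y'(h)$ to $Y(h)\le\bar y$ one coordinate at a time. For $H\in\cC$ and $r>0$, concavity and \eqref{eq:dc} give
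\[
H(Y(h))-H(Y'(h))\ge\sum_jZ_j(h)\,\frac{H(\bar y+re_j)-H(\bar y)}r.
\]
By Theorem~\ref{th:concave} we may take $H=G_{t-s-h}$. Using the continuity of $G_t$ in $t$, we find
\[
\liminf_{h\downarrow0}h^{-1}\Delta_h(y)\ge\varepsilon\sum_j(Qy)_j\,\frac{G_{t-s}(\bar y+re_j)-G_{t-s}(\bar y)}r.
\]
Letting first $\delta\downarrow0$ and then $r\downarrow0$ proves \eqref{eq:local}.
\end{proof}

\section{The exponential ergodicity}

We write $\E_\gamma$ and $\E_x$ to indicate the initial law or state. By monotonicity and the Markov property, the laws of a process started from $0$ increase stochastically in time.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $y$ be the one-site process with $A=0$, $y(0)=0$ and jumps truncated at $2$. Put $p_0=\E[1\wedge y(1)]$. If $p_0$ were zero, then $y$ would vanish on $[0,1]$, and so would the immigration. Hence $p_0>0$, and also $m_*\ge p_0>0$.

\textit{Step 1: the truncations.} Fix $n\ge2\vee m_*$. Truncation at level $n$ then leaves $\lambda(m_*)=\lambda_*$ unchanged. Fix $i\in S_n$ and put $G_t(x)=\E_xx_i^n(t)$ and $u(t)=G_t(0)$. By Theorem~\ref{th:concave}, $G_t\in\cC$. The function $u$ is nondecreasing and bounded by $m_*$. For $s\ge0$, \eqref{eq:subadd} and Jensen's inequality give
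\begin{align*}
u(t+s)-u(t)=\E_0G_t(x^n(s))-G_t(0)&\le\sum_j\E_0\big[G_t(x_j^n(s)e_j)-G_t(0)\big]\\
&\le\sum_j\big[G_t(m_*e_j)-G_t(0)\big].
\end{align*}
By Lemma~\ref{le:zero}, the last sum is at most $u'(t)/\lambda_*$ wherever $u$ is differentiable. Letting $s\to\infty$, we see that the nonincreasing function $D(t)=u(\infty)-u(t)$ satisfies $D'\le-\lambda_*D$ almost everywhere. Hence $D(t)\le D(0)\ee^{-\lambda_*t}$, and so
\begin{equation}\label{eq:A}
\E_0x_i^n(t+s)-\E_0x_i^n(t)\le m_*\ee^{-\lambda_*t},\qquad s,t\ge0.
\end{equation}

Next apply Lemma~\ref{le:sandwich} with $r=1$ to $G_t-G_t(0)$. Use the upper bound for a configuration with law $\gamma$, and the lower bound for $x^n(1)$ started from $0$. Each coordinate of the latter dominates a copy of $y(1)$. This gives
\begin{equation}\label{eq:B}
\E_\gamma x_i^n(t)-\E_0x_i^n(t)\le\frac{1+m(\gamma)}{p_0}\big[u(t+1)-u(t)\big]\le\frac{1+m(\gamma)}{p_0}\,m_*\ee^{-\lambda_*t}.
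\end{equation}

\textit{Step 2: the stationary law.} By monotone convergence, \eqref{eq:A} and \eqref{eq:B} hold for the process itself. In particular $m(\gamma P_t)$ is bounded for $\gamma\in\cP$, and Proposition~\ref{pr:min}(i) applies. The laws $\delta_0P_t$ increase and have bounded means. So they converge weakly to a law $\pi$, their means converge too, and $m(\pi)=m_*$.

Let $F$ be a bounded, nondecreasing Lipschitz function of finitely many coordinates. Then $P_t^nF$ is a function of the same kind, and it increases in $n$ to $P_tF$. Therefore
\[
\pi(P_tF)=\sup_n\sup_s\,\delta_0P_s(P_t^nF)=\sup_s\,\delta_0P_{s+t}(F)=\pi(F).
\]
Such functions determine a law, so $\pi$ is stationary.

\textit{Step 3: the distance.} Let $x^0$, $x^\gamma$ and $x^\pi$ be driven by the same noises, with initial laws $\delta_0$, $\gamma$ and $\pi$. Then $x^0\le x^\gamma$ and $x^0\le x^\pi$. Letting $s\to\infty$ in \eqref{eq:A} gives $\E[x_i^\pi(t)-x_i^0(t)]\le m_*\ee^{-\lambda_*t}$, which proves \eqref{eq:main0}. With \eqref{eq:B} and $C_*=2/p_0$ we get
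\begin{equation}\label{eq:C}
\E\big[x_i^\gamma(t)-x_i^0(t)\big]+\E\big[x_i^\pi(t)-x_i^0(t)\big]\le C_*\big(1+m(\gamma)\big)m_*\ee^{-\lambda_*t}.
\end{equation}
The left side dominates $\E|x_i^\gamma(t)-x_i^\pi(t)|$. This proves \eqref{eq:main1} and the uniqueness of $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:mean}]
(i) Start the $n$-th truncation from any configuration and put $h(t)=\max_i\E x_i^n(t)$. This function is locally absolutely continuous. Taking expectations in the equation and using Jensen's inequality at a maximizing site, we obtain for almost every $t$
\[
h'(t)\le\Phi'(0)+\big(\|A\|-\Psi'(0)\big)h(t)-g(h(t)).
\]
The right side is negative when $h(t)>m_0$. So $h(0)=0$ implies $h\le m_0$, and hence $m_*\le m_0$.

If $\int^\infty\dd x/g(x)<\infty$, then $g(x)/x\to\infty$ and $h'\le-g(h)/2$ for large $h$. It follows that $h(1)$ is bounded by a constant $m_1$ that does not depend on $n$ or on the initial state $x$. Apply \eqref{eq:B} at time $t-1$ to the law of $x^n(1)$, and use $\E_0x_i^n(t)\ge\E_0x_i^n(t-1)$. Letting $n\to\infty$ gives
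\[
\E_xx_i(t)-\E_0x_i(t)\le p_0^{-1}(1+m_1)m_*\ee^{-\lambda_*(t-1)}.
\]
We conclude as in Step~3 above.

(ii) Let $V(z)=(1+z)^\theta$. This function is concave, $0<V'\le1$, and $V(z+z')-V(z)\le z'\wedge(z')^\theta$. For the generator of any truncation and $f(x)=V(x_i)$, it follows that
\[
\cA f(x)\le C(1+x_i)-\theta(1+x_i)^{\theta-1}g(x_i)+(Ax)_i\le C_0-(\|A\|+1)x_i+(Ax)_i.
\]
Here $C$ and $C_0$ do not depend on $n$, and $C_0$ depends on $A$ only through $\|A\|$. Put $J_i(t)=\int_0^t\E_0x_i^n(s)\dd s$. Since $V\ge V(0)$, Dynkin's formula yields
\[
(\|A\|+1)J_i(t)\le C_0t+\|A\|\max_jJ_j(t).
\]
Thus $J_i(t)\le C_0t$. The integrand in $J_i$ is nondecreasing, so it is bounded by $C_0$, and $m_*\le C_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:tv}]
Let $K=\max_j\sum_ia_{ij}$. Grey's condition implies $\Psi(v)/v\to\infty$, so the branching mechanism $\Psi(v)-Kv$ satisfies it too. For $\ell>0$, let $v(s)$ be the positive solution on $[0,1]$ of $v'=\Psi(v)-Kv$ with $v(1)=\ell$. By Grey's condition, $v(0)\le\bar v$ for a finite constant $\bar v$ that does not depend on $\ell$.

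Let $x\le y$ be two solutions with the same noises, and put $Z=\sum_i(y_i-x_i)$. By It\^o's formula, the drift of $\exp\{-v(s)Z(s)\}$ is
\[
\ee^{-vZ}\Big\{[\Psi(v)-v']Z-v\sum_i(A(y-x))_i+v\sum_i[g(y_i)-g(x_i)]\Big\}\ge0.
\]
So this bounded process is a submartingale, and $1-\E\ee^{-\ell Z(1)}\le\bar v\,\E Z(0)$. Letting $\ell\to\infty$ gives $\Pp(x(1)\ne y(1))\le\bar v\,\E Z(0)$. Apply this on $[t-1,t]$ to the pairs $(x^0,x^\gamma)$ and $(x^0,x^\pi)$, and use \eqref{eq:C}.
\end{proof}

\section{The ergodicity without immigration}

In this section Condition~\ref{cd:lattice} is in force. We write $(Qx)_i=\sum_\xi q(\xi)x_{i+\xi}$, so that $A=\kappa Q$. The dynamics commutes with translations.

\begin{lemma}\label{le:upper}
As $\beta\downarrow0$, the laws $\pi_{\kappa,\beta}$ decrease to a translation invariant stationary law $\pi_\kappa$. It dominates every stationary law in $\cP$ and increases with $\kappa$. With $\rho(\kappa)=m(\pi_\kappa)$,
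\begin{equation}\label{eq:limsup}
\limsup_{t\to\infty}m(\gamma P_t)\le\rho(\kappa),\qquad\gamma\in\cP.
\end{equation}
\end{lemma}

\begin{proof}
The law $\pi_{\kappa,\beta}$ is the limit of the process started from $0$. So it is translation invariant and increases with $\beta$ and $\kappa$. Hence the limit $\pi_\kappa$ exists, and $d_\beta:=m(\pi_{\kappa,\beta})-\rho(\kappa)\to0$. An ordered coupling gives $W(\pi_\kappa,\pi_{\kappa,\beta})\le d_\beta$. By \eqref{eq:stab}, $W(\pi_\kappa P_t,\pi_{\kappa,\beta})\le\ee^{Kt}(d_\beta+\beta t)$. Letting $\beta\downarrow0$ shows that $\pi_\kappa$ is stationary. For the other claims, bound the process by the one with immigration rate $\beta$, apply Theorem~\ref{th:main} and let $\beta\downarrow0$.
\end{proof}

For the system with parameter $\kappa$, put $G_t(x)=\E_xx_0(t)$. By \eqref{eq:growth}, $\E G_t(X)$ is finite whenever the law of $X$ is in $\cP$. For such $X$ define
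\[
I_t(X)=\E\big[G_t(X+QX)-G_t(X)\big].
\]
Fix $\xi\ne0$ with $q(\xi)>0$, and let $\tau$ be the translation $(\tau x)_i=x_{i+\xi}$.

\begin{lemma}\label{le:shift}
Let $X$ have a translation invariant law in $\cP$. For every real $\ell\ge1$ and integer $N\ge1$,
\[
\E G_t\Big(X+\ell\sum_{k=1}^N\tau^kX\Big)\le\E G_t(X)+\frac{N\ell}{q(\xi)}I_t(X).
\]
\end{lemma}

\begin{proof}
Add the translates one at a time. Before $\ell\tau^kX$ is added, the configuration already dominates $\tau^{k-1}X$. By \eqref{eq:dc}, the $k$-th increment is therefore at most
\[
G_t(\tau^{k-1}X+\ell\tau^kX)-G_t(\tau^{k-1}X).
\]
By translation invariance, this has the same law as $G_t(X+\ell\tau X)-G_t(X)$. Now $\ell\tau X\le(\ell/q(\xi))QX$ and $\ell/q(\xi)\ge1$. By monotonicity and concavity in the direction $QX$, the mean of the increment is at most $(\ell/q(\xi))I_t(X)$.
\end{proof}

\begin{lemma}\label{le:cover}
Suppose that $\pi_{\kappa'}\ne\delta_0$. Let $X$ be the process with parameter $\kappa'$ started from $\delta\one$, where $\delta>0$. There are constants $p\in(0,1)$ and $C<\infty$, and positive integers $R_s\le C(1+s)$, such that
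\[
\Pp\Big(\max_{1\le k\le J}X_{kR_s\xi}(s)\ge p\Big)\ge1-(1-p)^J,\qquad s\ge0,\ J\ge1.
\]
\end{lemma}

\begin{proof}
Let $F(x)=1\wedge x_0$, and let $P'_s$ be the semigroup with parameter $\kappa'$. Stationarity and the upper bound in \eqref{eq:sandwich} give
\[
0<\pi_{\kappa'}(F)=\pi_{\kappa'}(P_s'F)\le\big(1+\rho(\kappa')/\delta\big)P_s'F(\delta\one).
\]
So there is $p>0$ such that $\E[1\wedge X_0(s)]\ge4p$ for all $s$.

Let $X^R\le X$ be the process in which the sites with $|i|>R$ are kept empty. Put $f_i(s)=\E[X_i(s)-X_i^R(s)]$. By \eqref{eq:growth}, $f_i(s)\le\delta\ee^{Ks}$. For $|i|\le R$ we also have
\[
f_i(s)\le\int_0^s\big[|\Psi'(0)|f_i(r)+\kappa'(Qf(r))_i\big]\dd r.
\]
Let $w(s)=\sup_i\ee^{\theta(R-|i|)}f_i(s)$ and $K_1=|\Psi'(0)|+\kappa'\sum_\zeta q(\zeta)\ee^{\theta|\zeta|}$. Using the first bound for $|i|>R$ and the second for $|i|\le R$, we get $w(s)\le\delta\ee^{Ks}+K_1\int_0^sw(r)\dd r$. Hence
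\[
f_0(s)\le\delta\exp\{(K+K_1)s-\theta R\}.
\]
Choose an integer $R$ of order $1+s$ for which the right side is at most $2p$. Then $\E[1\wedge X_0^R(s)]\ge2p$, and so $\Pp(X_0^R(s)\ge p)\ge p$.

Put $R_s=2R+1$. The balls of radius $R$ about the points $kR_s\xi$ are disjoint. The processes restricted to these balls are independent, have the same law up to translation, and lie below $X$. The claim follows.
\end{proof}

The next proposition is the main step. It shows that an arbitrarily thin population grows to the density of the upper invariant measure.

\begin{proposition}\label{pr:thin}
If $\kappa>\kappa_c$ and $\delta>0$, then $\liminf_{t\to\infty}G_t(\delta\one)\ge\rho(\kappa)$.
\end{proposition}

\begin{proof}
Choose $\kappa'\in(\kappa_c,\kappa)$, and let $X$, $p$, $C$ and $R_s$ be as in Lemma~\ref{le:cover}. Write $u(t)=G_t(\delta\one)$ and $\rho=\rho(\kappa)$. Apply Lemma~\ref{le:duhamel} to the truncations, with $F(x)=x_0$. As $n\to\infty$, each of the two expectations under the integral in \eqref{eq:duhamel} increases to its counterpart for the full system. By \eqref{eq:growth} these limits are bounded on $[0,t]$. Hence
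\begin{equation}\label{eq:budget}
(\kappa-\kappa')\int_0^tI_{t-s}(X(s))\dd s\le u(t).
\end{equation}
By monotonicity in $\kappa$ and the Markov property, we also have $\E G_{t-s}(X(s))\le u(t)$.

Fix $r\ge1$ and $J\ge1$. For $0\le s\le t$ put
\[
Y=X(s)+\frac rp\sum_{k=1}^{JR_s}\tau^kX(s).
\]
By Lemma~\ref{le:cover} and translation invariance, $\Pp(Y_j\ge r)\ge1-(1-p)^J$ for every $j$. Apply the lower bound in \eqref{eq:sandwich} to $Y$, and the upper bound to $\pi_\kappa$. Since $\pi_\kappa(G_{t-s})=\rho$, we find
\[
\E G_{t-s}(Y)\ge\big[1-(1-p)^J\big]G_{t-s}(r\one)\ge\big[1-(1-p)^J\big]\frac{\rho}{1+\rho/r}=:\rho'.
\]
Lemma~\ref{le:shift} now gives
\[
\rho'\le u(t)+C'(1+s)\,I_{t-s}(X(s)),\qquad C'=\frac{CJr}{p\,q(\xi)}.
\]
Divide by $1+s$, integrate over $[0,t]$ and use \eqref{eq:budget}. The result is
\[
\rho'\log(1+t)\le u(t)\Big[\log(1+t)+\frac{C'}{\kappa-\kappa'}\Big].
\]
Therefore $\liminf_{t\to\infty}u(t)\ge\rho'$. Finally let $J\to\infty$ and $r\to\infty$.
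\end{proof}

\begin{lemma}\label{le:pos}
Let $\kappa>0$, and let $\gamma\in\cP$ be translation invariant with $\gamma(\{0\})=0$. For every $\varepsilon>0$ there are $s,\delta>0$ such that $\Pp_\gamma(x_0(s)\ge\delta)\ge1-2\varepsilon$.
\end{lemma}

\begin{proof}
Choose $r>0$ with $\gamma(\sup_ix_i>r)\ge1-\varepsilon$. By Poincar\'e's recurrence theorem, almost surely on this event infinitely many sites start above $r$. At each of them, $x_i$ dominates the one-site process with $A=0$ started from $r$. These one-site processes are independent of each other and of $x(0)$. By right continuity there is $s_0>0$ such that each stays positive on $[0,s_0]$ with positive probability. Hence $\Pp_\gamma(x(s)\ne0)\ge1-\varepsilon$ for $s\le s_0$.

It\^o's formula for the function $k^{-1}(1-\ee^{-kx_i})$ gives
\[
\E_\gamma\int_0^{s_0}\ee^{-kx_i(s)}(Ax(s))_i\,\dd s\le\frac1k+\E_\gamma\int_0^{s_0}\Big[\frac{\Psi(k)}kx_i(s)+g(x_i(s))\Big]\ee^{-kx_i(s)}\dd s.
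\]
We have $|\Psi(k)|=O(k^2)$, and $kz\ee^{-kz}\to0$ boundedly as $k\to\infty$. Taking expectations in \eqref{eq:sde} shows that $\E_\gamma\int_0^{s_0}g(x_i(s))\dd s<\infty$. So the right side tends to zero, and
\[
\E_\gamma\int_0^{s_0}\one_{\{x_i(s)=0\}}(Ax(s))_i\,\dd s=0,\qquad i\in\Z^d.
\]
Thus for almost every $s\le s_0$, almost surely, the set of empty sites is stable under the steps in the support of $q$. These steps generate $\Z^d$, so $x_0(s)=0$ implies $x(s)=0$. For such $s$ we get $\Pp_\gamma(x_0(s)>0)\ge1-\varepsilon$, and it remains to take $\delta$ small.
\end{proof}

The last lemma is a standard comparison with oriented percolation, in the spirit of \cite{Eth04}.

\begin{lemma}\label{le:finite}
We have $\kappa_c<\infty$.
\end{lemma}

\begin{proof}
Let $y^\beta$ be the one-site process with $A=0$, immigration $\Phi(v)=\beta v$ and $y^\beta(0)=0$. Take a nondecreasing $C^2$ function $f$ with $f(0)=0$, $f'=1$ on $[0,1]$ and $f'=0$ on $[2,\infty)$. The generator of $y^\beta$ maps $f$ to a function that is at least $\beta\one_{[0,1]}-C$, with $C$ independent of $\beta$. Dynkin's formula and monotonicity in time give
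\[
\beta T\,\Pp(y^\beta(T)\le1)\le\sup f+CT.
\]
Hence $\Pp(y^\beta(T)>1)\to1$ as $\beta\to\infty$, for each $T>0$.

Pick distinct $\xi_1,\xi_2$ in the support of $q$, and put $\beta=\frac12\kappa\min\{q(\xi_1),q(\xi_2)\}$. Call $(i,k)$ \textit{open} if the following holds for the noises in the time interval $(kT,(k+1)T]$. The isolated process at $i$, started from $1$, stays above $1/2$, and the copies of $y^\beta$ at $i-\xi_1$ and $i-\xi_2$ end above $1$. If $(i,k)$ is open and $x_i(kT)\ge1$, then comparison gives $x_j((k+1)T)\ge1$ for $j=i-\xi_1$ and $j=i-\xi_2$.

The events that the points $(i,k)$ are open have a fixed finite range of dependence. Their probability is as close to one as we wish if we choose first $T$ small and then $\kappa$ large. By \cite{LSS97} they then dominate independent site percolation with density close to one. The oriented paths ending at $(0,k)$ lie in a copy of the two-dimensional oriented lattice. So with probability at least $1/2$ there is an open path from level $0$ to $(0,k)$; see \cite{Dur84}. Therefore $G_{kT}(\one)\ge1/2$ for all $k$, and $\rho(\kappa)\ge1/2$ by \eqref{eq:limsup}.
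\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lattice}]
The first claim is Lemma~\ref{le:finite}. For $\kappa<\kappa_c$ we have $\rho(\kappa)=0$, and the convergence follows from \eqref{eq:limsup}.

Let $\kappa>\kappa_c$. Since $0$ is a trap, we may assume that $\gamma(\{0\})=0$. Given $\varepsilon>0$, take $s$ and $\delta$ from Lemma~\ref{le:pos}. The Markov property and the lower bound in \eqref{eq:sandwich} give
\[
\E_\gamma x_0(s+t)=\E_\gamma G_t(x(s))\ge(1-2\varepsilon)G_t(\delta\one).
\]
By Proposition~\ref{pr:thin} and \eqref{eq:limsup}, it follows that $\E_\gamma x_0(t)\to\rho(\kappa)$.

Now let $x(0)\sim\gamma$ and $\bar x(0)\sim\pi_\kappa$ be independent, and put $y(0)=x(0)+\bar x(0)$. Run the three processes with the same noises. Then $y$ dominates both $x$ and $\bar x$, so
\[
W(\gamma P_t,\pi_\kappa)\le2\E y_0(t)-\E x_0(t)-\rho(\kappa).
\]
By \eqref{eq:limsup} applied to $y$, the right side tends to zero.
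\end{proof}

Two questions are left open. The first is whether the convergence in Theorem~\ref{th:lattice} is exponentially fast when the process starts from a constant configuration. The second is whether the theorem holds at $\kappa=\kappa_c$ whenever $\Psi$ is not linear.

\end{document}
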